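# Zero-point motion of a trapped Fermi gas at unitarity: a Cauchy law for the momentum and a vacuum bound on the position

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state fluctuations of $N$ harmonically trapped fermions at unitarity are studied without perturbation theory. A recent first-order normal mode calculation described this state as squeezed in momentum, with the Pauli principle suppressed. I prove that the zero-range gas is instead strongly broadened in momentum. As $N\to\infty$, the total momentum of one spin component, divided by the contact measured in the same shot, converges to a universal Cauchy distribution. Its width exceeds that of the oscillator vacuum by a factor of order $N^{2/3}$, while the conjugate position is no wider than in the vacuum. At a given contact the fastest atoms obey Poisson statistics, which also gives a Lévy law for the kinetic energy and a Fréchet law for the largest momentum. The derivation uses the fermionic anticommutation relations to write the Hamiltonian as a sum of squares.

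## 1 Introduction

A confined quantum gas keeps moving at zero temperature. For noninteracting atoms in a harmonic trap the collective part of this motion is simple: the center of mass of each spin component is in the Gaussian ground state of an oscillator. At unitarity the two components exchange momentum through collisions of infinite scattering length. This paper determines what those collisions do to the zero-point motion. Throughout, $\hbar=m=\omega_{ho}=1$.

### 1.1 Background

**1) The uncertainty principle. –** Let there be $n=N/2$ atoms of each spin. Let $X$ be the sum of one Cartesian coordinate of the spin-up atoms and $\mathbf P$ the sum of their momenta. Then $X/\sqrt n$ and the matching component of $\mathbf P/\sqrt n$ are canonically conjugate. In the oscillator vacuum, and in the ideal gas, both have variance $1/2$. A variable is squeezed when its distribution is narrower than this.

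**2) The normal mode picture. –** Watson [1] used first-order symmetry-invariant perturbation theory to divide the zero-point energy into a Pauli term and a remainder, and found the Pauli term to be small at unitarity. That work interprets the ground state as one in which the atoms move in lockstep, with an enlarged position uncertainty and momenta condensed toward a single very small magnitude. It infers the squeezing from a normal mode frequency and does not calculate a momentum distribution.

**3) Exact results for zero-range forces. –** The mean momentum distribution has the tail $\mathcal I/k^4$, where $\mathcal I$ is Tan's contact [2, 3]. Moser and Seiringer proved stability for $N+1$ and $2+2$ fermions [4]. Goto [5] recently proved it for all particle numbers at equal masses, using Lieb's spin-reflection positivity [6]. These results concern averages and energies. A Lévy form has been reported for the one-particle momentum profile of a one-dimensional gas [7], which is also an average. I know of no earlier limit law for the joint statistics of the momenta in the unitary gas.

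**4) The present work. –** I show that

$$
\frac{8\pi\mathbf P}{\hat C}\quad\text{has the limiting probability density}\quad \frac{1}{\pi^2(1+|\mathbf z|^2)^2},\tag{1}
$$

where $\hat C$, the contact read from the same momentum measurement, is of order $N^{7/6}$. I also show that $\langle X^2\rangle/n\le 1/2+o(1)$.

For independent momenta with a $k^{-4}$ tail, a Cauchy law would follow from the classical theory of stable distributions [8]. The difficulty is that these momenta belong to a strongly correlated state. I derive an approximate form of the identity by which Mecke characterized Poisson processes, and use it in the spirit of the Chen–Stein method [9].

## 2 A sum-of-squares approach to the $N$-body problem

**1) Overview. –** A fast spin-up atom comes from a close pair. This section shows that the state left behind when such an atom is removed is nearly independent of how fast the atom was, and of its direction, as far as the other spin-up atoms are concerned.

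**2) The model. –** I use the standard lattice definition of the zero-range interaction [3, 5]. The lattice is $\ell\mathbb Z^3$. Write $\int_x=\ell^3\sum_x$, and let $\int_k$ be the integral over the Brillouin zone with measure $d^3k/(2\pi)^3$. The fields $a_x$ and $b_x=b(\delta_x)$ annihilate the two spins, where $\delta_x$ is the lattice delta function. Also $a(u)=\int_x\bar u(x)a_x$, and likewise for $b(u)$. The Hamiltonian is

$$
H=d\Gamma\!\left(\varepsilon(p)+\tfrac12x^2\right)-g\int_x a_x^\dagger b_x^\dagger b_xa_x,\qquad \frac1g=\int_k\frac1{2\varepsilon(k)}.\tag{2}
$$

Here $\varepsilon(k)=\ell^{-2}\sum_{i=1}^3(1-\cos k_i\ell)$, and $d\Gamma(h)$ sums $h$ over all atoms. This value of $g$, which is of order $\ell$, makes the scattering length infinite. Note that $2k^2/\pi^2\le\varepsilon\le k^2/2$. The contact operator is $\mathcal C=g^2\int_xa_x^\dagger b_x^\dagger b_xa_x$.

Let $\Psi$ be any normalized ground state with $n$ atoms of each spin, with energy $E$ and contact $\mathcal I=\langle\mathcal C\rangle$. It exists and decays faster than any exponential, because the trap is confining and the other terms are bounded and of finite range. Define

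$$
\mu=(6n)^{1/3},\qquad \kappa=\sqrt{2\mu},\qquad E_{\rm id}=\tfrac34n\kappa^2,\qquad L=n\kappa .
$$

The first three are the Fermi energy, the Fermi momentum and the leading energy of the ideal gas.

I take $n$ large and **any** spacing $\ell\le n^{-2}$. The symbols $\lesssim$, $\asymp$, $O$ and $o$ are uniform in $\ell$, so the results survive the zero-range limit $\ell\to0$ taken at fixed $n$.

The Appendix shows that there are constants $\delta,C>0$ such that, in every normalized state $\Phi$,

$$
E\le(1-2\delta)E_{\rm id},\qquad \langle H\rangle_\Phi\ge(1-\delta-o(1))E_{\rm id}-C\kappa\langle\mathcal C\rangle_\Phi .\tag{3}
$$

**3) The identity. –** Let $\beta(k)$ be positive, even and continuous on the Brillouin zone, and let $A=\int_k\beta$. For $s\ge0$ put

$$
f_x=e^{-s\beta(p)}\delta_x,\qquad \varphi_x=\beta(p)f_x,\qquad \eta_x=A^{-1}b_xa_x\Phi ,
$$

$$
S_s=\int_x\Big[\|a(f_x)\Phi-b^\dagger(\varphi_x)\eta_x\|^2+\|b(f_x)\Phi+a^\dagger(\varphi_x)\eta_x\|^2+\|b(\varphi_x)\eta_x\|^2+\|a(\varphi_x)\eta_x\|^2\Big].\tag{4}
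$$

Then

$$
\int_0^\infty S_s\,ds=\big\langle d\Gamma(1/2\beta)\big\rangle_\Phi-A^{-1}\int_x\|b_xa_x\Phi\|^2 .\tag{5}
$$

To prove this, expand the squares. There are three kinds of terms.

- The terms $\|a(f_x)\Phi\|^2+\|b(f_x)\Phi\|^2$ give $\langle d\Gamma(e^{-2s\beta})\rangle$, whose $s$ integral is $\langle d\Gamma(1/2\beta)\rangle$.
- By the anticommutation relations, the terms quadratic in $\eta_x$ sum to $2\|\varphi\|^2\|\eta_x\|^2$. Their $s$ integral is $A\|\eta_x\|^2$.
- Since $\partial_sf_x=-\varphi_x$, the cross terms equal $2\,\mathrm{Re}\,\partial_s\langle\eta_x,b(f_x)a(f_x)\Phi\rangle$. Their $s$ integral is $-2A\|\eta_x\|^2$.

Adding them gives (5).

The choice $\beta=1/(2\varepsilon+t)$ with $t\downarrow0$ recovers the known bound $H\ge0$ [5]. What I need is the additional information carried by the individual squares.

**4) States of low energy. –** In the main text from here on,

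$$
\beta=\alpha:=\frac1{2\varepsilon+\kappa^2}.
$$

Then $A=1/g-d$, where $d=\int_k\kappa^2\alpha/2\varepsilon\asymp\kappa$ and $gd=O(\ell\kappa)$. With $\|\eta\|^2=\int_x\|\eta_x\|^2$, Eq. (5) becomes

$$
\langle H\rangle_\Phi+n\kappa^2=\int_0^\infty S_s\,ds+d(1-gd)\|\eta\|^2+\tfrac12\langle d\Gamma(x^2)\rangle_\Phi ,\tag{6}
$$

and $\langle\mathcal C\rangle_\Phi=(1-gd)^2\|\eta\|^2$.

Call a normalized $\Phi$ *low-lying* if $\langle H\rangle_\Phi\le n\kappa^2$. By (3), $\Psi$ is low-lying. In such a state, (6) gives $\|\eta\|^2\lesssim L$ and $\int S_s\,ds\le2n\kappa^2$. For each $K\ge\kappa$ I can therefore choose $s\in[K^2,2K^2]$ with

$$
S_s\lesssim\frac LK\,\frac\kappa K,\qquad \|\varphi\|^2\lesssim\frac1K,\qquad \int_x\|a(f_x)\Phi\|^2\lesssim\frac LK .\tag{7}
$$

The second bound follows from $\|\varphi\|^2=\int_k\alpha^2e^{-2s\alpha}$, which also shows that $\|\varphi\|^2\asymp1/K$ when $K\le1/\ell$. The third follows from the first two and the first square in (4).

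Let $k_1,\dots,k_n$ be the momenta of the spin-up atoms. The third quantity in (7) equals $\langle\sum_je^{-2s\alpha(k_j)}\rangle$, and the exponential is bounded below for $|k|\ge K$. Hence

$$
\big\langle\#\{j:|k_j|\ge K\}\big\rangle_\Phi\lesssim L/K .\tag{8}
$$

This holds for all $K>0$, being trivial for $K<\kappa$.

**5) The pair amplitude varies slowly. –** In a low-lying state, every lattice vector $z$ satisfies

$$
\int_x\|\eta_{x+z}-\eta_x\|^2\lesssim L\,(\kappa|z|)^{1/2}.\tag{9}
$$

Only $\ell\le|z|<1/\kappa$ needs proof. Take $K=(\kappa/|z|)^{1/2}$, choose $s$ as in (7), and put $D_x=b(\varphi_x)a(f_x)\Phi$. The anticommutation relation gives

$$
D_x-\|\varphi\|^2\eta_x=b(\varphi_x)\big[a(f_x)\Phi-b^\dagger(\varphi_x)\eta_x\big]-b^\dagger(\varphi_x)b(\varphi_x)\eta_x .
$$

A fermionic operator $b(u)$ has norm $\|u\|$. Thus $\eta$ differs from $D/\|\varphi\|^2$, in squared norm, by at most $2S_s/\|\varphi\|^2\lesssim L\kappa/K$. Next,

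$$
D_{x+z}-D_x=b(\varphi_{x+z}-\varphi_x)a(f_{x+z})\Phi+b(\varphi_x)a(f_{x+z}-f_x)\Phi .
$$

Here $\|\varphi_{x+z}-\varphi_x\|^2\le\int_k|e^{ik\cdot z}-1|^2\alpha^2\lesssim|z|$. By (8),

$$
\int_x\|a(f_{x+z}-f_x)\Phi\|^2\le\Big\langle\sum_j\min(4,k_j^2z^2)\Big\rangle\lesssim L|z| .
$$

So $\int_x\|D_{x+z}-D_x\|^2\lesssim L|z|/K$. The left side of (9) is therefore $\lesssim L(\kappa/K+K|z|)$, as claimed.

**6) Removing a fast atom. –** Put $r(k)=\sqrt{2\varepsilon(k)}\asymp|k|$. For $\kappa\le K\lesssim1/\ell$, a *shell weight* at scale $K$ is a smooth periodic function $w$, supported in $K/2\le r\le2K$, whose derivatives of order $i\le5$ are $O(K^{-i})$.

Let $F$ be a symmetric function of spin-up momenta with $|F|\le1$, and let $F^{(j)}$ be its value with atom $j$ omitted. Write $\langle\eta,F\eta\rangle=\int_x\langle\eta_x,F\eta_x\rangle$. The central estimate is that, in every low-lying state,

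$$
\Big\langle\sum_jw(k_j)F^{(j)}\Big\rangle_\Phi=\langle\eta,F\eta\rangle\int_kw\,\alpha^2+O\!\left(\frac LK\Big(\frac\kappa K\Big)^{1/4}\right).\tag{10}
$$

To prove it, choose $s$ as in (7) and write $we^{2s\alpha}=\int_zv(z)e^{-ik\cdot z}$. On the shell, the derivatives of $s\alpha$ of order $i$ are $O(K^{-i})$. Integration by parts gives $|v(z)|\lesssim K^3(1+K|z|)^{-5}$, so

$$
\int_z|v(z)|(1+K|z|)\lesssim1 .
$$

The left side of (10) is $\int_kw(k)\langle a_k\Phi,Fa_k\Phi\rangle$. This equals $\int_zv(z)Y(z)$, where

$$
Y(z)=\int_x\langle a(f_{x+z})\Phi,\;F\,a(f_x)\Phi\rangle .
$$

I simplify $Y$ in three steps.

First, replace $a(f)\Phi$ by $b^\dagger(\varphi)\eta$ on both sides. By the first square in (4) and by (7), the error is $O((L/K)(\kappa/K)^{1/2})$.

Second, replace $\eta_{x+z}$ by $\eta_x$. By (9), the error is $O((L/K)(\kappa|z|)^{1/4})$.

Third, $F$ commutes with the spin-down fields, so

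$$
\langle b^\dagger(\varphi_{x+z})\eta_x,Fb^\dagger(\varphi_x)\eta_x\rangle=\langle\varphi_{x+z},\varphi_x\rangle\langle\eta_x,F\eta_x\rangle-\langle b(\varphi_x)\eta_x,Fb(\varphi_{x+z})\eta_x\rangle .
$$

By the third square in (4), the last term integrates to at most $S_s^{1/2}\|\varphi\|\|\eta\|\lesssim(L/K)(\kappa/K)^{1/2}$.

Finally, $\int_zv(z)\langle\varphi_{x+z},\varphi_x\rangle=\int_kw\alpha^2$. Integrating the three errors against $|v|$ proves (10).

**7) The contact in a single shot. –** Fix a smooth nonincreasing function $\theta$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Put $\theta_K=\theta(r/K)$. Then $w_K=\theta_K-\theta_{K/2}$ is a shell weight. Define

$$
K_0=n^{1/3}\kappa,\qquad \hat C=\frac{\sum_jw_{K_0}(k_j)}{\int_kw_{K_0}\alpha^2},\qquad \hat c=\frac{\hat C}{L}.\tag{11}
$$

Thus $\hat C$ counts the atoms in one shell of the tail and divides by the number expected per unit contact. The denominator is of order $1/K_0$. In a low-lying state, (10) with $F=1$ gives

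$$
\langle\hat C\rangle_\Phi=\langle\mathcal C\rangle_\Phi+O(Ln^{-1/12})\lesssim L .\tag{12}
$$

**8) The energy cost of a selection. –** Let $w$ be real and smooth, supported in $r\le2K_0$, with $|w|\lesssim1$ and $|\nabla w|\lesssim1/K_0$. Put $W=\sum_jw(k_j)$ and $\tilde H=H-E$. Then

$$
\|\tilde H^{1/2}e^{itW}\Psi\|^2\lesssim t^2nK_0^2 .\tag{13}
$$

Indeed, $e^{itW}$ leaves the kinetic energy unchanged. It shifts each spin-up position by $-t\nabla w$, which changes the trap energy by a term linear in $t$ plus $O(t^2n/K_0^2)$.

In the interaction, $a_x$ becomes $a_x+R_x$ with $R_x=\int_ke^{ik\cdot x}(e^{itw}-1)a_k$. Dropping a negative term, the interaction energy rises by at most

$$
-2g\,\mathrm{Re}\int_x\langle b_xa_x\Psi,\,b_xR_x\Psi\rangle .
$$

The operator $R_x$ is linear in $t$ up to a remainder of norm $O(t^2K_0^{3/2})$. Since $\int_x\|b_x\Psi\|^2=n$, the remainder contributes $O(t^2K_0^{3/2}\sqrt{n\mathcal I})=O(t^2nK_0^2)$.

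The left side of (13) is thus at most $ct+O(t^2nK_0^2)$ for some $c$. It is nonnegative for both signs of $t$, so $c=0$. This proves (13).

Now let $\chi$ be smooth with $\chi'$ compactly supported. Write $\chi(y)-\chi(0)=\int(e^{ity}-1)\widehat{\chi'}(t)\,dt/(it)$. Since $\tilde H\Psi=0$, Eq. (13) gives, for any $w_*>0$,

$$
\|\tilde H^{1/2}\chi(W/w_*)\Psi\|\lesssim\sqrt n\,K_0/w_* .\tag{14}
$$

## 3 The zero-point fluctuations

**1) The limit laws. –** Averages and probabilities now refer to the ground state, unless another state is indicated.

**(a)** There are constants $0<c_1<c_2$ such that

$$
\mathrm{Prob}(c_1\le\hat c\le c_2)\ge1-2n^{-1/2}.\tag{15}
$$

**(b)** Let $m$ be a smooth complex function on $\mathbb R^3$ with bounded derivatives, $m(0)=0$ and $|1+m|\le1$. Let $G$ be bounded and Lipschitz. Then

$$
\Big\langle G(\hat c)\prod_j\big(1+m(k_j/L)\big)\Big\rangle=\big\langle G(\hat c)\,e^{\lambda\hat c}\big\rangle+O(n^{-1/20}),\qquad \lambda=\mathrm{p.v.}\!\int\frac{m(y)}{|y|^4}\frac{d^3y}{(2\pi)^3}.\tag{16}
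$$

The right side is the generating functional of a Poisson process of intensity $\hat C/k^4$, averaged over $\hat C$.

**(c)** Let $\mathbf P=\sum_jk_j$, $T=\frac12\sum_jk_j^2$ and $k_{\max}=\max_j|k_j|$. As $n\to\infty$, in distribution,

$$
\frac{8\pi\mathbf P}{\hat C}\to\mathbf Z,\qquad \frac{16\pi^3T}{\hat C^2}\to\frac1{\zeta^2},\qquad \frac{2\pi^2k_{\max}}{\hat C}\to\mathcal F .\tag{17}
$$

Here $\mathbf Z$ has the Cauchy density (1), $\zeta$ is a standard normal variable, and $\mathrm{Prob}(\mathcal F\le y)=e^{-1/y}$. Each ratio is asymptotically independent of $\hat c$.

Items 2 to 5 prove these statements. Item 6 treats the position.

**2) The size of the contact. –** Take $0\le\chi\le1$ as in (14). Since $\hat c=W/w_*$ with $w=w_{K_0}$ and $w_*\asymp L/K_0$,

$$
\|\tilde H^{1/2}\chi(\hat c)\Psi\|^2\lesssim nK_0^4/L^2=n^{1/3}\kappa^2 .
$$

Suppose that $\|\chi(\hat c)\Psi\|^2\ge n^{-1/2}$. Then the normalized state $\Phi\propto\chi(\hat c)\Psi$ has energy $E+O(n^{5/6}\kappa^2)$ and is low-lying. I show that this is impossible for two choices of $\chi$.

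Let $\chi$ vanish below $c_2/2$ and equal 1 above $c_2$. Then $\langle\hat C\rangle_\Phi\ge c_2L/2$, which contradicts (12) if $c_2$ is large.

Let $\chi$ equal 1 below $c_1$ and vanish above $2c_1$. Then (12) gives $\langle\mathcal C\rangle_\Phi\le(2c_1+o(1))L$. Since $\kappa L\asymp E_{\rm id}$, the two inequalities in (3) contradict each other if $c_1$ is small.

Each of the two excluded ranges therefore has probability below $n^{-1/2}$, which proves (15). In particular $\mathcal I\asymp L\asymp N^{7/6}$.

**3) The slow atoms carry no net current. –** The atoms below $K_0$ could in principle contribute an amount of order $L$ or more to $\mathbf P$. A version of Bloch's argument against ground state currents [10] excludes this. For any Cartesian component, put $J=\sum_j\theta_{K_0}(k_j)\,\partial\varepsilon(k_j)$. Then

$$
\langle|J|\rangle\lesssim Ln^{-1/12}.\tag{18}
$$

Let $J_*=Ln^{-1/12}$ and $F=\chi(J/J_*)$, where $\chi$ is smooth, odd, nondecreasing and equal to 1 on $[1,\infty)$. Since $|J|\le J_*+JF$, it suffices to bound $\langle JF\rangle$.

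The full current $\mathcal V=\sum_j\partial\varepsilon(k_j)$ equals $i[H,X]$. The $f$-sum rule gives $\|\tilde H^{1/2}X\Psi\|^2\le n/2$. Applying (14) with $w_*=J_*/K_0$,

$$
|\langle\mathcal VF\rangle|\le\|\tilde H^{1/2}F\Psi\|\,\|\tilde H^{1/2}X\Psi\|\lesssim nK_0^2/J_*=Ln^{-1/4}.
$$

It remains to bound

$$
\langle(\mathcal V-J)F\rangle=\Big\langle\sum_j\big(1-\theta_{K_0}(k_j)\big)\,\partial\varepsilon(k_j)\,F\Big\rangle .
$$

Replacing $F$ by $F^{(j)}$ affects only atoms with $K_0\le r\le2K_0$. It changes $F$ by $O(K_0/J_*)$, so by (8) the total error is $O(LK_0/J_*)=O(Ln^{-7/12})$.

Now write $1-\theta_{K_0}=\sum w_K$, with $K=2K_0,4K_0,\dots$. Each $w_K\partial\varepsilon$ is $K$ times a shell weight. It is odd, so the main term in (10) vanishes. The errors sum to $L\sum_K(\kappa/K)^{1/4}\lesssim Ln^{-1/12}$. This proves (18).

**4) The generating functional. –** Put $K_1=Ln^{1/20}$, which is much smaller than $1/\ell$, and

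$$
\tilde m(k)=\theta_{K_1}(k)\,m(k/L),\qquad \tilde\lambda=L\int_k\tilde m\,\alpha^2 .
$$

By (8), replacing $m(k/L)$ by $\tilde m$ changes the left side of (16) by $O(n^{-1/20})$. By convexity $|1+t\tilde m|\le1$ for $0\le t\le1$, and $\mathrm{Re}\,\tilde\lambda\le0$.

Only the even part of $m$ contributes to $\tilde\lambda$, and it is $O(\min(y^2,1))$. Moreover,

$$
|\alpha^2-k^{-4}|\lesssim k^{-4}\big[\min(1,\kappa^2/k^2)+\ell^2k^2\big].
$$

It follows that $\tilde\lambda=\lambda+O(n^{-1/20})$. Since $\langle\hat c\rangle\lesssim1$, I may use $\tilde\lambda$ on the right side of (16).

Interpolate between the two sides by

$$
F=Q\prod_j\big(1+t\tilde m(k_j)\big),\qquad Q=G(\hat c)\,e^{(1-t)\tilde\lambda\hat c}.
$$

It suffices to show that $d\langle F\rangle/dt=O(n^{-1/20})$ uniformly for $0\le t\le1$. We have

$$
\frac{d\langle F\rangle}{dt}=\Big\langle\sum_j\tilde m(k_j)\,Q\prod_{i\ne j}\big(1+t\tilde m(k_i)\big)\Big\rangle-\frac{\tilde\lambda}L\langle\hat CF\rangle .\tag{19}
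$$

An atom with $r>2K_0$ does not affect $\hat c$. An atom with $r\le2K_0$ changes $\hat c$ by $O(K_0/L)$, and has $|\tilde m|\lesssim K_0/L$. For such an atom, $F$, $F^{(j)}$ and $Q\prod_{i\ne j}$ agree to within $O(K_0/L)$. Interchanging them in the first term of (19) costs at most $O(nK_0^2/L^2)=O(n^{-1/3})$ in total.

Split the prefactor $\tilde m(k_j)$ in that term into a slow part and a fast part. The slow part is

$$
\theta_{K_0}\tilde m=\theta_{K_0}\,\frac{\nabla m(0)\cdot\nabla\varepsilon}{L}+O(K_0^2/L^2).
$$

I pair it with $F$. By (18), its contribution is $O(n^{-1/12})$.

The fast part is $\sum_Kw_K\tilde m$, with $K=2K_0,4K_0,\dots$ and $K\lesssim K_1$. I pair it with $F^{(j)}$. Each $w_K\tilde m$ is a shell weight multiplied by $K/L$ if $K\le L$, and by $(K/L)^5$ if $K>L$. The errors from (10) add up to

$$
\sum_{K\le L}\Big(\frac\kappa K\Big)^{1/4}+\sum_{K>L}\Big(\frac KL\Big)^4\Big(\frac\kappa K\Big)^{1/4}\lesssim n^{-1/12}+n^{4/20-1/4}\lesssim n^{-1/20}.
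$$

The main terms add up to $\langle\eta,F\eta\rangle\int_k(1-\theta_{K_0})\tilde m\alpha^2$. By parity, $L\int_k\theta_{K_0}\tilde m\alpha^2=O(K_0/L)$. The first term of (19) is therefore

$$
\frac{\tilde\lambda}{L}\langle\eta,F\eta\rangle+O(n^{-1/20}).
$$

In the second term of (19), insert the definition (11) and replace $F$ by $F^{(j)}$. Equation (10) at scale $K_0$ then gives

$$
\langle\hat CF\rangle=\langle\eta,F\eta\rangle+O(Ln^{-1/12}).
$$

The two terms of (19) cancel to the required accuracy. This proves (16).

**5) The three distributions. –** By (15), every subsequence has a further subsequence along which $\hat c$ converges in distribution to some $c_*\in[c_1,c_2]$.

For $m(y)=e^{i\mathbf a\cdot y}-1$, one finds $\lambda=-|\mathbf a|/8\pi$. Since $\mathbf Z$ has characteristic function $e^{-|\mathbf a|}$, Eq. (16) shows that $(\mathbf P/L,\hat c)$ converges to $(c_*\mathbf Z/8\pi,\,c_*)$, with $\mathbf Z$ independent of $c_*$. Dividing by $\hat c$ gives the first limit in (17). This limit does not depend on the subsequence.

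For $m(y)=e^{-\tau y^2/2}-1$, one finds $\lambda=-\sqrt{2\tau}/(4\pi^{3/2})$. The Laplace transform of $1/\zeta^2$ is $e^{-\sqrt{2\tau}}$, which gives the second limit.

For the third, bound the indicator of $|y|\le y_0$ above and below by smooth functions $1+m$. The corresponding values of $\lambda$ can be made arbitrarily close to $-1/(2\pi^2y_0)$.

**6) The position. –** For every $n$, every $\ell$ and all real $u$,

$$
\log\langle e^{uX}\rangle\le n\left[\frac{8\big(\cosh(u\ell/4)-1\big)}{\ell^2}+\frac{|u|\ell}2\right].\tag{20}
$$

As $\ell\to0$ the right side tends to $nu^2/4$, the value in the oscillator vacuum. The proof combines Lieb's reflection [6], the translation argument behind Kohn's theorem [11], and Herbst's method for exponential moments [12].

Represent a normalized state $\Phi$ by its coefficient matrix $B$, with rows and columns labelled by the sites occupied by the two spins. Let $\Phi_1$ and $\Phi_2$ have matrices $(BB^\dagger)^{1/2}$ and $(B^\dagger B)^{1/2}$. Then

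$$
\langle H\rangle_\Phi\ge\tfrac12\big(\langle H\rangle_{\Phi_1}+\langle H\rangle_{\Phi_2}\big).
$$

This is the reflection inequality [6; 5, Proposition 2.2]. The one-body terms, including the trap, are the same on both sides. For the interaction, insert the singular value decomposition of $B$ in $\mathrm{Tr}(B^\dagger n_xBn_x)$, where $n_x$ is the site occupation, and use $2\,\mathrm{Re}\,\bar wz\le|w|^2+|z|^2$.

In $\Phi_1$ both spins have the mean coordinate $\bar x=\langle X\rangle_\Phi/n$. Translate all atoms back by the multiple of $\ell$ closest to $\bar x$. This lowers the trap energy by at least $n\bar x^2-n\ell^2/4$ and changes nothing else. The translated state and $\Phi_2$ both have energy at least $E$, so

$$
\langle H\rangle_\Phi-E\ge\frac{\langle X\rangle_\Phi^2}{2n}-\frac{n\ell^2}8 .\tag{21}
$$

Now take $\Phi\propto e^{tX}\Psi$. It satisfies $e^{tX}He^{-tX}\Phi=E\Phi$. The real part of the expectation of this equation gives

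$$
\langle H\rangle_\Phi-E=\frac{\cosh t\ell-1}{\ell^2}\Big\langle\sum_j\cos k_{j,1}\ell\Big\rangle_\Phi\le\frac{2n\sinh^2(t\ell/2)}{\ell^2},
$$

where $k_{j,1}$ is the momentum component conjugate to $X$. Together with (21), this yields

$$
|\langle X\rangle_\Phi|\le n\left[\frac{2\sinh(|t|\ell/2)}{\ell}+\frac\ell2\right].
$$

At $t=u/2$, $\langle X\rangle_\Phi$ is the derivative of $\log\langle e^{uX}\rangle$. Integration gives (20).

Finally, set $u=v/\sqrt n$ and use $y^2\le2(\cosh vy-1)/v^2$. Taking the limit first and then $v\to0$ gives

$$
\limsup\,\langle X^2\rangle/n\le\tfrac12 .\tag{22}
$$

This holds both for $\ell\to0$ at fixed $n$ and for $n\to\infty$ with $\ell\le n^{-2}$.

## 4 Discussion

**1) The direction of the squeezing. –** Equations (15) and (17) give $\mathbf P/\sqrt n$ a width of order $\sqrt n\,\kappa\asymp N^{2/3}$, against a width of order one in the ideal gas. This is the width of the bulk of the distribution, so it is not merely a variance inflated by rare events. By (22), the conjugate position is not broadened at all. For these collective variables, the momentum squeezing proposed in [1] does not occur.

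The average momentum per atom, $\mathbf P/n$, keeps fluctuations of order $\kappa$ however large the cloud is. A few atoms with momenta of order $L$ are responsible. For the measured contact $\mathcal I\approx3N\kappa$ [13], the corresponding Cauchy scale is $\mathcal I/8\pi n\approx0.24\,\kappa$.

Equation (16) also has a meaning in position space. Displacing one spin cloud by a vector $z$ of length of order $1/L$ gives a state whose overlap with $\Psi$ is $\langle e^{-\hat C|z|/8\pi}\rangle+o(1)$. Such a displacement is $n$ times smaller than the spacing between atoms.

**2) The role of the Pauli principle. –** The momenta of the individual atoms do not condense either. Let $\gamma$ be the spin-up one-body density matrix. Let $\Pi$ project onto $|k|\le\xi\kappa$, with $\xi<1$, and let $\Pi'$ project onto $|x|\le\rho\kappa$. The Pauli bound $\gamma\le1$ and the bound on the trap energy from (6) give

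$$
\mathrm{Tr}\,\gamma\Pi\le2\,\mathrm{Tr}\,\Pi'\Pi+2\,\mathrm{Tr}\,\gamma(1-\Pi')\lesssim n(\rho^3\xi^3+\rho^{-2}).
$$

With $\rho=\xi^{-3/5}$, the fraction of atoms slower than $\xi\kappa$ is $O(\xi^{6/5})$, uniformly in $N$.

Fermi statistics enters the limit laws in two further places. It supplies the energy $E_{\rm id}$ in (3), and hence the exponent $7/6$ in the width. It also makes the last two squares in (4) positive; for bosons they would carry minus signs. The third square is what allows the exchange term to be dropped in (10).

**3) The scope of the results. –** The law (1) is normalized by $\hat C$. I have shown that $\langle\hat C\rangle/\mathcal I\to1$ and that $\hat C/\mathcal I$ stays between two positive constants with probability tending to one. I have not shown that it concentrates at 1. If it does, $\mathcal I$ can replace $\hat C$ in (17). Otherwise $\mathbf P/\mathcal I$ is asymptotically a mixture of Cauchy laws of comparable widths.

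The model is defined through (2), with estimates uniform in $\ell$. I do not prove convergence of its ground states to those of a continuum operator. The laws involve momenta of order $N\kappa$, so real atoms can be expected to follow them only when the range of the force is small compared with $1/N\kappa$. This favors small clouds.

Nothing here tests the numerical energies of [1], or establishes superfluid order or an excitation gap.

## 5 Conclusions

The uncertainties of the trapped unitary ground state, previously inferred from a first-order spectrum, can be controlled directly from the $N$-body Hamiltonian. The momentum of a spin component follows a Cauchy law with scale $\hat C/8\pi\asymp N^{7/6}$, and its position stays within the vacuum bound. The same Poisson statistics of fast atoms fixes the distributions of the kinetic energy and of the largest momentum. The Pauli principle sets the scale of all three distributions at arbitrarily large $N$.

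## Declarations

No data were generated and no numerical calculations were used.

## Appendix: The two energy bounds

**1) Counting levels. –** In momentum space $x^2=-\Delta_k$. Put $\varepsilon_*=\min(\varepsilon,\kappa^2)$. Let $e_j$ be the eigenvalues of $\varepsilon_*-\Delta_k/2$ on the Brillouin zone. Let $e_j'$ be those of $\varepsilon-\Delta_k/2$ in the ball $|k|<\kappa$ with Dirichlet conditions.

After setting $k=\kappa y$ and dividing by $\mu$, these are semiclassical operators with kinetic term $-\kappa^{-4}\Delta_y$. Their potentials converge uniformly to $\min(y^2,2)$ and to $y^2$. Weyl's law, obtained by Dirichlet–Neumann bracketing [14], says that the number of levels below an energy is asymptotic to the classical phase space volume divided by $(2\pi)^3$. At energy $\nu\mu$, with $\nu\le1$, this is $\nu^3n$. Hence

$$
e_j,\;e_j'=\mu\,(j/n)^{1/3}+o(\mu)\quad\text{uniformly for }j\le n .\tag{A1}
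$$

For either sequence, twice the sum of the first $n$ levels is $(1+o(1))E_{\rm id}$.

**2) The lower bound. –** Fix $0<\delta<1$, and use (5) with $1/2\beta=\varepsilon-(1-\delta)\varepsilon_*+t$, where $t>0$. Then

$$
A\le\frac1g+\int_k\frac{\varepsilon_*}{2\delta\varepsilon^2}\le\frac1g+C\kappa ,
$$

with $C$ depending on $\delta$. Thus $1/A\ge g-Cg^2\kappa$. Since the left side of (5) is nonnegative, letting $t\downarrow0$ gives

$$
H\ge(1-\delta)\,d\Gamma\!\left(\varepsilon_*+\tfrac12x^2\right)-C\kappa\,\mathcal C .
$$

The Pauli principle and (A1) give the second inequality in (3), for any fixed $\delta$.

**3) A pair above the Fermi sea. –** For the upper bound I use Cooper's construction and a BCS state [15]. Fix a small $\sigma>0$. Let $\vartheta$ be a smooth step rising from 0 at $1+\sigma$ to 1 at $1+2\sigma$, and put

$$
\psi(k)=\vartheta(|k|/\kappa)\left[\frac{\kappa^2}{2\varepsilon}+\frac{\kappa^4}{(2\varepsilon)^2}\right].
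$$

Let $h(x)=h_0(x/\sigma\kappa)$, where $\hat h_0$ is nonzero, real, even, smooth and compactly supported. For small $t>0$, define a real symmetric operator $R$ by its momentum kernel,

$$
R(k+q/2,\,k-q/2)=t\,\hat h(q)\,\psi(k).
$$

Since $|q|\lesssim1/\sigma\kappa$, the range of $R$ lies in $|k|>\kappa$ for large $n$. Also,

$$
R(x,x)=t\,h(x)\int_k\psi,\qquad \mathrm{Tr}R^2=t^2\|h\|^2\int_k\psi^2\asymp t^2n .
$$

Write $\psi=\kappa^2(1/2\varepsilon+\rho)$. The tuning of $g$ in (2) cancels the terms that diverge as $\ell\to0$:

$$
\int_k2\varepsilon\psi^2-g\Big(\int_k\psi\Big)^2=\kappa^4\left[\int_k2\varepsilon\rho^2-g\Big(\int_k\rho\Big)^2\right]\le\kappa^4\int_k2\varepsilon\rho^2 .
$$

Up to relative errors $O(\sigma)+o(1)$,

$$
\kappa^4\int_k2\varepsilon\rho^2=\frac{\kappa^5}{2\pi^2}\Big(1+\frac13\Big),\qquad \int_k\psi^2=\frac{\kappa^3}{2\pi^2}\Big(1+\frac23+\frac15\Big).
$$

Their ratio is $5\kappa^2/7=10\mu/7$.

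The motion of the pair adds $o(\mu)\,\mathrm{Tr}R^2$, because $\varepsilon(k+q/2)+\varepsilon(k-q/2)\le2\varepsilon(k)+q^2/4$. Differentiating the kernel shows that the trap adds $\mathrm{Tr}\,x^2R^2=(O(\sigma^2)+o(1))\,\mu\,\mathrm{Tr}R^2$. Since $10/7<3/2$, I can fix $\sigma$ so that, for large $n$,

$$
2\,\mathrm{Tr}\big(\varepsilon+\tfrac12x^2\big)R^2-g\int_xR(x,x)^2\le\tfrac32\,\mu\,\mathrm{Tr}R^2 .\tag{A2}
$$

**4) The upper bound. –** The Schur test gives $\|R\|\lesssim t$ and $\|\varepsilon^{1/2}R\|\lesssim t\kappa$. Let $r_i$ and $u_i$ be the nonzero eigenvalues and real eigenfunctions of $R$. Form the state

$$
\prod_i\big(\cos\phi_i+\sin\phi_i\,a^\dagger(u_i)b^\dagger(u_i)\big)|0\rangle,\qquad \sin\phi_i\cos\phi_i=r_i,\quad|\phi_i|\le\pi/4 .
$$

In this state $\langle b_xa_x\rangle=R(x,x)$, so the interaction energy is at most $-g\int_xR(x,x)^2$. The density matrix of each spin satisfies $R^2\le\gamma\le R^2+4R^4$. The quartic term costs $O(t^2)\mu\,\mathrm{Tr}R^2$, because

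$$
\mathrm{Tr}\,\varepsilon R^4\le\|\varepsilon^{1/2}R\|^2\,\mathrm{Tr}R^2,\qquad \mathrm{Tr}\,x^2R^4\le\|R\|^2\,\mathrm{Tr}\,x^2R^2 .
$$

Let the component with $M$ pairs have weight $p_M$ and mean energy $\mathcal E_M$. Then $\mathcal E_M\ge0$, since $H\ge0$. The mean number of pairs is $\bar M\asymp t^2n$. By (A2) and the independence of the pair occupations,

$$
\sum_Mp_M\mathcal E_M\le\big(\tfrac32+O(t^2)\big)\mu\bar M,\qquad \sum_Mp_MM^2\le\bar M^2+\bar M .
$$

For $M\le n/4$, complete this component with the lowest $n-M$ Dirichlet orbitals of each spin. These occupy only $|k|<\kappa$, so the one-body energies add. Splitting $b_xa_x$ according to whether each atom lies below or above $\kappa$ produces four orthogonal vectors. The added atoms can therefore only strengthen the attraction.

By (A1), $e_j'\ge0.9\mu$ for $3n/4\le j\le n$. Thus, for every $M\le n/4$,

$$
\Delta:=E-2\sum_{j\le n}e_j'\le\mathcal E_M-1.8\,\mu M .
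$$

Multiply by $p_M$ and sum. Using $\mathcal E_M\ge0$ and $\sum_{M>n/4}p_MM\le4(\bar M^2+\bar M)/n$,

$$
\Delta\sum_{M\le n/4}p_M\le\big(-0.3+O(t^2)+O(1/n)\big)\,\mu\bar M .
$$

For a small fixed $t$ the right side is at most $-cn\mu$, with $c>0$. Hence $\Delta\le-cn\mu$. With (A1), this proves the first inequality in (3) for some $\delta>0$.
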